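\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Unknottedness after one stabilization]{Submanifold fillings are symplectically unknotted after one stabilization}
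\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a symplectic filling of the standard contact submanifold $\Sph^{2n-1}\subset\Sph^{2n+1}$, $n\ge2$, inside any Liouville filling of $\Sph^{2n+1}$. We prove that the product of the completed pair with $\C$ is symplectomorphic to $(\C^{n+2},\C^{n+1})$. This adds a symplectic statement to Zhou's smooth unknotting theorem. We prove the same for fillings of $\partial(U\times\D)\subset\partial(V\times\D)$ under a mild condition on fundamental groups. Without that condition, we show that the complement of the filling is a plus construction of $V\setminus U$.
\end{abstract}

\maketitle

\section{Introduction}

The simplest contact manifolds have very few symplectic fillings. A Liouville filling of the standard $3$-sphere is symplectically standard by Gromov \cite{Gr85}, and a Liouville filling of a higher dimensional standard sphere is diffeomorphic to a ball by the Eliashberg--Floer--McDuff theorem \cite{McD91}. The second result has been extended to the contact manifolds $\partial(V\times\D)$, where $V$ is a Liouville domain \cite{OV,BGZ,Z23}, and there are recent analogues for boundaries of affine varieties \cite{Z26}. Above dimension four, these theorems determine the topology of a filling and not its symplectic structure.

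This paper is about the relative problem. Let $\D^n\subset\C^n$ be the unit ball, let $\D=\D^1$, and let $X$ be a Liouville filling of the standard $\Sph^{2n+1}=\partial\D^{n+1}$. A \emph{symplectic filling} of the linear contact submanifold $\Sph^{2n-1}$ in $X$ is a compact symplectic submanifold $W\subset X$ with $\partial W=W\cap\partial X=\Sph^{2n-1}$. We take $W$ to be tangent to the Liouville vector field near the boundary, so that the pair has a completion $(\wh X,\wh W)$. Following Zhou \cite{Z25}, we call $W$ \emph{smoothly} or \emph{symplectically unknotted} if $(\wh X,\wh W)$ is diffeomorphic or symplectomorphic to $(\C^{n+1},\C^n)$. For $n=1$, Gromov's methods give symplectic unknottedness. The next case is recorded in \cite[Question 1.1]{Z25}.

\begin{question}[Casals]\label{q}
Is every symplectic filling of $\Sph^3\subset\Sph^5$ in the standard ball symplectically unknotted?
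\end{question}

The main theorem of \cite{Z25} states that $W$ is smoothly unknotted for all $n\ge2$. We show that a single factor of $\C$ makes it symplectically unknotted.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $X$ be any Liouville filling of the standard $\Sph^{2n+1}$, and let $W\subset X$ be any symplectic filling of the standard $\Sph^{2n-1}$. Then
\begin{enumerate}
\item $(X,W)$ is diffeomorphic to $(\D^{n+1},\D^n)$;
\item $(\wh X\times\C,\wh W\times\C)$ is symplectomorphic to $(\C^{n+2},\C^{n+1})$.
\end{enumerate}
\end{theorem}

Part (2) is the new statement. The closest earlier result is the theorem of Eliashberg--Ogawa--Yoshiyasu \cite{EOY} on stabilized Liouville manifolds, which builds on Eliashberg--Gromov \cite{EG}. Together with \cite{McD91}, it shows that $\wh X\times\C$ and $\wh W\times\C$ are each standard. It does not address how the second sits inside the first.

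\begin{remark}
Part (1) is Zhou's theorem. We reprove it, for the following reason. In the June 2025 version of \cite{Z25}, the homotopy type of $X\setminus W$ is deduced from its fundamental group and integral homology. That step also needs the homology of the universal cover, since there are nontrivial high dimensional knots with group $\Z$ \cite{Ker}. Theorem \ref{thm:acyclic} supplies this. We use no result of \cite{Z25}.
\end{remark}

Theorem \ref{thm:main} is a special case of a statement about products. Let $V$ be a connected Liouville domain with $\dim V\ge4$. Let $U\subset V$ be a codimension $2$ symplectic submanifold, possibly empty or disconnected, which is tangent to the Liouville vector field. Let $(X,W)$ be any filling of the contact pair
\begin{equation}\label{eq:pair}
\big(\partial(V\times\D),\,\partial(U\times\D)\big)
\end{equation}
in the sense of Definition \ref{def:pair}. The page $V\times\{1\}$ of the boundary gives inclusions
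\begin{equation}\label{eq:incl}
V\setminus U\longrightarrow X\setminus W,\qquad U\longrightarrow W.
\end{equation}
A map is \emph{acyclic} if it induces an isomorphism on homology for every local system on the target. Acyclic maps are the plus constructions of homotopy theory.

\begin{theorem}\label{thm:acyclic}
Both maps in \eqref{eq:incl} are acyclic. In particular, they are bijective on components, and on each component they are surjective on $\pi_1$ with perfect kernel. Each is a homotopy equivalence if and only if it is injective on $\pi_1$.
\end{theorem}

\begin{theorem}\label{thm:V}
Suppose that $\dim V\ge6$, or that $\dim V=4$ and $U$ is a disk or empty. If both maps in \eqref{eq:incl} are injective on $\pi_1$, then
\begin{enumerate}
\item $(\wh X,\wh W)$ is diffeomorphic to $(\wh V\times\C,\wh U\times\C)$;
\item $(\wh X\times\C,\wh W\times\C)$ is symplectomorphic to $(\wh V\times\C^2,\wh U\times\C^2)$.
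\end{enumerate}
\end{theorem}

By Theorem \ref{thm:acyclic}, injectivity is automatic when $\pi_1(V\setminus U)$ and the fundamental groups of the components of $U$ have no nontrivial perfect subgroup. This covers all solvable, free and residually solvable groups. If $X$ is the standard filling $V\times\D$, projection to $V$ shows that it is enough to impose this condition on the kernels of the maps from these groups to $\pi_1(V)$. For comparison, \cite[Theorem 1.3]{Z25} concerns $X=V\times\D$. It gives surjectivity on $\pi_1$ for the complement, and its homotopy type when $\pi_1(V\setminus U)$ is abelian. For $U=\emptyset$, Theorem \ref{thm:V}(1) extends the description of the interior in \cite[Theorem 1.2]{Z23} beyond abelian groups.

The proofs have a rigid half and a flexible half. The rigid half uses McDuff's holomorphic spheres \cite{McD91}, as in \cite{OV,BGZ}. The idea of making $W$ holomorphic and probing its complement by positivity of intersections is from \cite{Z25}, where the use of spheres for this purpose is suggested in a footnote. We observe that the evaluation map exhibits \eqref{eq:incl}, on homology with any local coefficients, as a retract of an isomorphism.

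The flexible half shows that any smooth flow on $\wh X$ preserving $\wh W$ is approximated along $\wh X\times\{0\}$ by symplectomorphisms of the stabilized pair. This is a relative Hamiltonian form of Gromov's twisting construction in codimension two \cite[3.4.2]{Gr86}, \cite[\S12.1]{EM}, and we prove it directly. An infinite repetition in the style of Mazur \cite{Maz} and Stallings \cite{Sta}, used symplectically in \cite{EG,EOY}, then produces the symplectomorphism.

We do not remove the factor $\C$, so Question \ref{q} remains open. The factor is necessary in the flexible half (Remark \ref{rmk:sharp}). Removing it from Theorem \ref{thm:main} as stated would also show that every Liouville filling of $\Sph^{2n+1}$ has completion $\C^{n+1}$, which to our knowledge is open for all $n\ge2$. Indeed, every such filling contains some $W$: in the standard end, take the graph of a compactly supported function $\C^n\to\R\subset\C$ that is large on a large ball.

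The flexible half is in \S\ref{s2}. We set up the filling pairs in \S\ref{s3}, prove Theorem \ref{thm:acyclic} in \S\ref{s4}, and prove Theorems \ref{thm:V} and \ref{thm:main} in \S\ref{s5}.

\section{Engulfing after one stabilization}\label{s2}

The Hamiltonian vector field $v_g$ of a function $g$ is defined by $\iota_{v_g}\omega=-\rd g$, and $\varphi_g^t$ is its flow. On $\C$ we write $z=p+iq$ and use the Liouville form $\frac12(p\,\rd q-q\,\rd p)$.

\subsection{Adapted functions and Liouville pairs}
Let $W$ be a properly embedded symplectic submanifold of $(N,\omega)$, with symplectic normal bundle $TW^\omega$. A $1$-form is \emph{adapted} at $x\in W$ if it vanishes on $T_xW^\omega$. Equivalently, its $\omega$-dual vector is tangent to $W$ at $x$. It is adapted if this holds at all points of $W$. A function $g$ is adapted if $\rd g$ is, that is, if $v_g$ is tangent to $W$.

\begin{lemma}\label{lem:adapt}
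Let $\beta$ be a $1$-form that is adapted outside a compact set $\Sigma\subset W$. There is a function $h$ such that $\beta+\rd h$ is adapted, and $\rd h=0$ at each point of $W$ where $\beta$ is already adapted. It can be taken arbitrarily $C^0$-small and supported arbitrarily close to $\Sigma$.
\end{lemma}
\begin{proof}
Identify a tubular neighborhood of $W$ with $TW^\omega$. Take the fiberwise linear function $-\beta|_{TW^\omega}$ and cut it off in a thin neighborhood of the zero section.
\end{proof}

Applying this to exact forms gives two facts about any open set $\Omega\subset N$.
\begin{itemize}
\item[(A1)] Every function in $C_c^\infty(\Omega)$ is a uniform limit of adapted functions in $C_c^\infty(\Omega)$.
\item[(A2)] Let $x\in\Omega$ and $e\in T_xN$, with $e\in T_xW$ if $x\in W$. Then $e=v_g(x)$ for some adapted $g\in C_c^\infty(\Omega)$.
\end{itemize}

\begin{defn}\label{def:pair}
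A \emph{Liouville pair} $(X,W)$ consists of a Liouville domain $(X,\lambda)$ and a compact codimension $2$ symplectic submanifold $W$, with $\partial W=W\cap\partial X$, to which the Liouville vector field $Z$ is tangent. A \emph{filling} of a contact pair is a Liouville pair with a coorientation preserving contactomorphism from $(\partial X,\partial W)$ to that contact pair. A \emph{subpair} is a pair $(X_0,W_0=W\cap X_0)$, where $X_0\subset\Int X$ is a compact domain along whose boundary $Z$ points outward.
\end{defn}

If $Z$ is tangent to $W$ only near $\partial X$, Lemma \ref{lem:adapt} makes it tangent everywhere without changing $\omega$ or the completed pair. So this definition includes the fillings of Theorem \ref{thm:main}. We write $Z^t$ for the Liouville flow on $\wh X$. The completion of a subpair is the open invariant subset $\wh X_0=\bigcup_tZ^t(X_0)$ of $\wh X$, together with $\wh W_0=\wh W\cap\wh X_0$.

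\subsection{Approximating smooth flows}
Fix a Riemannian metric on $N$, and use the product metric on $N\times\C$.

\begin{proposition}\label{prop:approx}
Let $v$ be a vector field tangent to $W$, with compact support in an open set $\Omega\subset N$, and let $\phi^t$ be its flow. For every $\epsilon>0$ there is a symplectomorphism $\Phi$ of $N\times\C$, which preserves $W\times\C$ and has compact support in $\Omega\times\C$, such that
\[
\dist\big(\Phi(x,0),(\phi^1(x),0)\big)<\epsilon\qquad\text{for all }x\in N.
\]
\end{proposition}
\begin{proof}
Call a map $\psi:N\to N$, not necessarily invertible, \emph{realizable} if the conclusion holds for every $\epsilon$ with $\psi$ in place of $\phi^1$. A uniform limit of realizable maps is realizable.

A composition $\psi\circ\psi'$ of realizable maps is also realizable. To see this, first choose $\Phi$ for $\psi$ with error $\epsilon$. It has compact support, so it is uniformly continuous. Then choose $\Phi'$ for $\psi'$ so accurately that $\Phi(\Phi'(x,0))$ is within $\epsilon$ of $\Phi(\psi'(x),0)$ for all $x$. The map $\Phi\circ\Phi'$ has error less than $2\epsilon$.

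\emph{Step 1. For adapted $a,g\in C_c^\infty(\Omega)$, the map}
\[
\psi_{a,g}(x)=\varphi_g^{\,a(x)^2}(x)
\]
\emph{is realizable.} For $\delta>0$, consider the two Hamiltonians
\[
H(x,z)=-\delta\,a(x)\,q,\qquad G(x,z)=\delta^{-2}|z|^2g(x).
\]
The flow of $H$ satisfies $\dot p=\delta a(x)$, $\dot q=0$ and $\dot x=-\delta q\,v_a$. Its time-one map therefore sends $(x,0)$ to $(x,\delta a(x))$. The flow of $G$ preserves $|z|$ and satisfies $\dot x=\delta^{-2}|z|^2v_g$. Its time-one map therefore sends $(x,\delta a(x))$ to a point
\[
(\psi_{a,g}(x),z')\qquad\text{with }|z'|=\delta|a(x)|.
\]
Take $\delta\max|a|<\min(\epsilon,1)$. Multiply $H$ and $G$ by a compactly supported function of $z$ that equals $1$ on $\D$. This does not change the trajectories just described. The $N$-components of the two Hamiltonian vector fields are still multiples of $v_a$ and $v_g$, so both flows preserve $W\times\C$. The composition of their time-one maps is the required $\Phi$.

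\emph{Step 2. For every $\eta>0$ there are finitely many adapted $a_i,g_i\in C_c^\infty(\Omega)$ such that $w=\sum_i a_i^2\,v_{g_i}$ satisfies $\sup|w-v|<\eta$.} By (A2), we can cover $\supp v$ by finitely many open sets $\Omega_i\subset\Omega$ and find adapted $g_i$ with $|v_{g_i}-v|<\eta/2$ on $\Omega_i$. Choose $b_i\in C_c^\infty(\Omega_i)$ with $\sum b_i^2\le1$ everywhere and $\sum b_i^2=1$ on $\supp v$. Then
\[
\Big|\sum b_i^2v_{g_i}-v\Big|=\Big|\sum b_i^2(v_{g_i}-v)\Big|\le\eta/2 .
\]
By (A1), we can replace each $b_i$ by a sufficiently close adapted function $a_i$.

\emph{Step 3.} With $a_1,g_1,\dots,a_k,g_k$ as in Step 2, put
\[
T_\tau=\psi_{a_1,\tau g_1}\circ\dots\circ\psi_{a_k,\tau g_k}.
\]
This map is realizable by Step 1. It is smooth in $(\tau,x)$, it is the identity outside a fixed compact set, $T_0=\id$, and $\partial_\tau T_\tau|_{\tau=0}=w$. Hence
\[
\dist(T_\tau(x),\phi^\tau(x))\le\eta\tau+C\tau^2
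\]
for small $\tau>0$, with $C$ independent of $x$ and $\tau$. The maps $\phi^t$, $0\le t\le1$, have a common Lipschitz constant $\Lambda$ that depends only on $v$. Comparing the consecutive points $\phi^{1-j/m}\big((T_{1/m})^j(x)\big)$, $0\le j\le m$, gives
\[
\dist\big((T_{1/m})^m(x),\phi^1(x)\big)\le\Lambda(\eta+C/m).
\]
Choose first $\eta$ small and then $m$ large. This shows that $\phi^1$ is a uniform limit of realizable maps.
\end{proof}

\subsection{From engulfing to symplectomorphisms}

\begin{lemma}\label{lem:limit}
Let $Z^t$ be a complete flow on a manifold $M$ that preserves a submanifold $S$ and an open set $M_0$. Suppose that $\Phi$ is a diffeomorphism of $(M,S)$ such that
\begin{enumerate}
\item for every compact $A\subset M$, we have $\Phi(Z^{-t}A)\subset M_0$ for all large $t$;
\item for every compact $A_0\subset M_0$, $\Phi$ is the identity on $Z^{-t}A_0$ for all large $t$.
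\end{enumerate}
Then $(M,S)$ is diffeomorphic to $(M_0,S\cap M_0)$. If $Z^t$ is a Liouville flow and $\Phi$ is symplectic, the two pairs are symplectomorphic.
\end{lemma}
\begin{proof}
The map $\Phi_t=Z^t\circ\Phi\circ Z^{-t}$ is a diffeomorphism of $(M,S)$, and it is symplectic in the second case. For large $t$, it sends any given compact subset of $M$ into $M_0$ and fixes any given compact subset of $M_0$ pointwise.

Let $A_j$ and $B_j$ be compact exhaustions of $M$ and $M_0$, with $A_0=B_0=\emptyset$, and put $F_0=\id$. Suppose that $F_j$ has been defined and $F_j(A_j)\subset M_0$. Choose $t$ so that $\Phi_t$ fixes $F_j(A_j)\cup B_j$ pointwise and sends $F_j(A_{j+1})$ into $M_0$. Put $F_{j+1}=\Phi_t\circ F_j$. Then
\[
F_{j+1}=F_j\ \text{ on }A_j,\qquad F_{j+1}^{-1}=F_j^{-1}\ \text{ on }B_j.
\]
So $F_j$ and $F_j^{-1}|_{M_0}$ are eventually constant on compact sets. Their limits are mutually inverse maps $M\to M_0$ and $M_0\to M$ with the required properties.
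\end{proof}

\begin{proposition}\label{prop:engulf}
Let $(X_0,W_0)$ be a subpair of a Liouville pair $(X,W)$. Suppose that there is a vector field $v$ on $\wh X$, tangent to $\wh W$ and with compact support in $\wh X\setminus X_0$, whose time-one map $\phi$ sends $X$ into $\wh X_0$. Then $(\wh X,\wh W)$ is diffeomorphic to $(\wh X_0,\wh W_0)$, and $(\wh X\times\C,\wh W\times\C)$ is symplectomorphic to $(\wh X_0\times\C,\wh W_0\times\C)$.
\end{proposition}
\begin{proof}
The backward Liouville flow takes compact subsets of $\wh X$ into $X$, and compact subsets of $\wh X_0$ into $X_0$. So the first claim is Lemma \ref{lem:limit} applied to $\phi$.

For the second claim, apply Proposition \ref{prop:approx} with $N=\wh X$ and $\Omega=\wh X\setminus X_0$. The resulting $\Phi$ is the identity on $X_0\times\C$. As $\phi(X)$ is a compact subset of the open set $\wh X_0$, a small $\epsilon$ gives $\Phi(X\times\{0\})\subset\wh X_0\times\C$. By compactness, there is a $\rho>0$ with
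\[
\Phi\big(X\times\{|z|\le\rho\}\big)\subset\wh X_0\times\C .
\]
The backward Liouville flow of $\wh X\times\C$ takes every compact set into $X\times\{|z|\le\rho\}$. It takes every compact subset of $\wh X_0\times\C$ into $X_0\times\C$. Hence Lemma \ref{lem:limit} applies to $\Phi$.
\end{proof}

\begin{remark}\label{rmk:sharp}
The factor $\C$ cannot be dropped from Proposition \ref{prop:engulf}. For $n\ge4$ there is a contractible Weinstein domain $P$ of dimension $2n$ such that $\wh P$ is not symplectomorphic to $\C^n$ \cite{McL}. By the $h$-cobordism theorem, $P$ is diffeomorphic to a ball. So the pair $(P\times\D,P\times\{0\})$ satisfies the hypothesis with respect to a small standard subpair. Its completion is not symplectomorphic to $(\C^{n+1},\C^n)$.
\end{remark}

\section{Filling pairs and their compactification}\label{s3}

Let $(V,U)$ be a Liouville pair with $\dim V=2n$, and let $(X,W)$ be a filling of \eqref{eq:pair}. Corners of products are rounded transversely to the Liouville vector field. The boundary contactomorphism lifts to the symplectizations. So there is a compact domain $K\subset\wh X$, bounded by $\partial(V\times\D)$, and an identification
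\begin{equation}\label{eq:end}
\wh X\setminus\Int K=(\wh V\times\C)\setminus\Int(V\times\D).
\end{equation}
It extends to a neighborhood of $\partial K$, preserves the Liouville forms, and matches $\wh W$ with $\wh U\times\C$.

Fix a closed round disk $\Delta\subset\C\setminus\D$, with center $c$. Up to homotopy equivalence, the maps \eqref{eq:incl} are the inclusions of $(\wh V\setminus\wh U)\times\{c\}$ in $\wh X\setminus\wh W$ and of $\wh U\times\{c\}$ in $\wh W$.

\subsection{A standard subpair}\label{ss:sub}
Let $(X_0,W_0)$ be $(V\times\Delta,U\times\Delta)\subset(\wh X,\wh W)$, with corners rounded. Near $X_0$, let $\lambda_0$ be the sum of the Liouville form of $\wh V$ and the radial Liouville form of $\C$ centered at $c$. It is adapted, and it differs from $\lambda$ by an exact form. Cut off a primitive of this difference and then apply Lemma \ref{lem:adapt}. We obtain an adapted primitive of $\omega$ on $\wh X$ that equals $\lambda_0$ near $X_0$ and equals $\lambda$ outside a compact set.

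Let $X_1\subset\wh X$ be the domain bounded by the image of $\partial(V\times\D)$ under the original Liouville flow, at a time so large that $\Int X_1$ contains this compact set. Put $W_1=\wh W\cap X_1$. For the new primitive:
\begin{itemize}
\item $(X_1,W_1)$ is a Liouville pair, diffeomorphic to $(X,W)$, with completion $(\wh X,\wh W)$;
\item $(X_0,W_0)$ is a subpair of it, with completion $(\wh V\times\C,\wh U\times\C)$.
\end{itemize}
This subpair is used in \S\ref{s5}.

\subsection{An almost complex structure}\label{ss:J}
Here and in \S\ref{s4}, $V$ and $X$ may be disconnected, and we allow $\dim V=2$ when $U=\emptyset$.

We may assume that the Reeb vector field of $\partial V$ is tangent to $\partial U$. Indeed, let $\alpha$ be the contact form and let $R_U$ be the Reeb vector field of $\alpha|_{\partial U}$. The form $\iota_{R_U}\rd\alpha$ vanishes on $T\partial U$, so there is a function $h$ with $h=0$ and $\rd h=\iota_{R_U}\rd\alpha$ along $\partial U$. The Reeb vector field of $e^h\alpha$ then equals $R_U$ along $\partial U$. This change only moves the hypersurface $\partial V$ inside $\wh V$.

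Write $\wh V=V\cup(\partial V\times[1,\infty)_r)$. We can now choose a compatible almost complex structure $J_V$ on $\wh V$ that preserves $T\wh U$ and is cylindrical on $\{r\ge1\}$. The function $r$ is plurisubharmonic there.

Using \eqref{eq:end}, add a divisor at infinity:
\[
\ol X=\wh X\cup(\wh V\times\{\infty\}),\qquad \ol W=\wh W\cup(\wh U\times\{\infty\}).
\]
Let $\sigma$ be an area form on $\CP^1=\C\cup\{\infty\}$ that is standard near $\D$. Give $\ol X$ the symplectic form $\ol\omega$ that equals $\omega$ on $K$ and $\omega_V+\sigma$ outside $K$. It is exact on $\wh X$, because $\sigma|_\C$ has a primitive that is standard near $\D$.

Choose an $\ol\omega$-compatible $J$ that preserves $T\ol W$ and equals $J_V\oplus i$ outside $\Int K$. We take $J$ generic in the open set $\Int K\setminus\ol W$. Then every simple $J$-holomorphic sphere that meets this open set is regular \cite[\S\S3.1--3.2]{MS}.

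For $z\in\CP^1\setminus\D$, the hypersurface $V_z=\wh V\times\{z\}$ is $J$-holomorphic. It is exact, so it contains no nonconstant holomorphic sphere. For $y\in\wh V$ with $r(y)\ge1$, we call the holomorphic sphere $F_y=\{y\}\times\CP^1$ a \emph{fiber}. The fibers represent finitely many homology classes, and
\begin{equation}\label{eq:numbers}
F_y\cdot V_z=1,\qquad F_y\cdot\ol W=0,\qquad c_1(F_y)=2,\qquad \ol\omega(F_y)=\textstyle\int\sigma .
\end{equation}
For the second equality, move $y$ off $\wh U$.

\begin{lemma}\label{lem:max}
A nonconstant $J$-holomorphic sphere that avoids $\Int K$, or that meets $\{r>1\}\times\CP^1$, covers a fiber.
\end{lemma}
\begin{proof}
In the second case, the strong maximum principle shows that $r$ is constant on the sphere. So in both cases the sphere lies in the region where $J$ is a product. Its projection to $\wh V$ is then holomorphic, and is constant by exactness.
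\end{proof}

\section{Holomorphic spheres and the complement}\label{s4}

\subsection{The evaluation map}
We use positivity of intersections in the following form \cite[Proposition 7.1]{CM}. Suppose that a $J$-holomorphic sphere is not contained in a given properly embedded $J$-holomorphic submanifold of codimension $2$. Then it meets the submanifold in finitely many points, each with positive index, and the index is $1$ exactly at the transverse points.

Fix $c'\in\C\setminus\D$ with $c'\ne c$. Let $\cM$ be the space of $J$-holomorphic maps $u:\CP^1\to\ol X$ such that $u$ is homologous to a fiber, $u$ is not contained in $\ol W$, and
\begin{equation}\label{eq:norm}
u(c)\in V_c,\qquad u(c')\in V_{c'},\qquad u(\infty)\in V_\infty .
\end{equation}
By \eqref{eq:numbers} and positivity, each $u\in\cM$ is disjoint from $\ol W$ and meets each $V_z$ exactly once, transversely. In particular, $u$ is simple.

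If $u$ meets $\Int K$, it is regular by the choice of $J$. Otherwise it parametrizes a fiber. Its linearized operator is then the standard one on $T\CP^1\oplus\C^n$, which is surjective. The conditions \eqref{eq:norm} cut out a transverse slice for the action of $\mathrm{PSL}_2(\C)$. Hence $\cM$ is an oriented manifold of dimension $(2n+2)+4-6=2n$.

Put $E=\wh X\setminus\wh W$. We have an evaluation map between manifolds of the same dimension,
\[
f:\cM\times\C\to E,\qquad f(u,z)=u(z).
\]

\begin{proposition}\label{prop:degree}
The map $f$ is proper and has degree $\pm1$ over each component of $E$.
\end{proposition}
\begin{proof}
Suppose that $u_k(z_k)\to x\in E$. By Lemma \ref{lem:max}, the curves $u_k$ stay in a compact set. After passing to a subsequence, they have the same homology class and converge to a stable map.

Since $\ol\omega$ is exact on $\ol X\setminus V_\infty$, every nonconstant component of the limit meets $V_\infty$, and it does so positively. The total intersection number is $1$. So there is only one component $u$, and the $u_k$ converge to it after reparametrization. This sphere meets $V_c$, $V_{c'}$ and $V_\infty$ once each, transversely, at three distinct points. Therefore the parametrizations normalized by \eqref{eq:norm} converge as well.

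We may assume that $z_k\to z\in\CP^1$, and then $u(z)=x$. Since $x\notin\ol W$, we have $u\in\cM$. Since $x\notin V_\infty$, we have $z\in\C$. This proves properness.

By Lemma \ref{lem:max}, the only curves in $\cM$ that meet the open set
\[
(\{r>1\}\setminus\wh U)\times\C\subset E
\]
are the fibers $z\mapsto(y,z)$. So $f$ is a diffeomorphism over this set. Every component of $X$ has nonempty boundary, so this set meets every component of $E$.
\end{proof}

Consider the open set $O=(\wh V\setminus\wh U)\times\Int\Delta\subset E$.

\begin{proposition}\label{prop:preimage}
The inclusion $f^{-1}(O)\subset\cM\times\C$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Define $f^{-1}(O)\to\cM\times\Int\Delta$ by $(u,z)\mapsto(u,\mathrm{pr}_\C\,u(z))$. Each $u$ avoids $\ol W$ and meets each $V_\zeta$, $\zeta\in\Delta$, exactly once. So this map is bijective. The intersections are transverse, so it is a diffeomorphism. By \eqref{eq:norm}, it is the identity on $\cM\times\{c\}$. Hence $\cM\times\{c\}$ is a deformation retract of both $f^{-1}(O)$ and $\cM\times\C$.
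\end{proof}

\subsection{Local coefficients}

\begin{lemma}\label{lem:retract}
Let $f:P\to E$ be a proper map of oriented $d$-manifolds without boundary, of degree $\pm1$ over each component of $E$. Let $O\subset E$ be open, and suppose that $j:f^{-1}(O)\to P$ is a homotopy equivalence. Then $i:O\to E$ is acyclic.
\end{lemma}
\begin{proof}
We may assume that $E$ is connected and that the degree is $1$. For a local system $\cL$ on $E$, Poincar\'e duality defines a map
\[
f^!:H_k(E;\cL)\cong H_c^{d-k}(E;\cL)\xrightarrow{f^*}H_c^{d-k}(P;f^*\cL)\cong H_k(P;f^*\cL).
\]
The projection formula gives $f_*f^!=\id$. The same holds for the restriction $f^{-1}(O)\to O$, which is also proper of degree $1$.

Under duality, $i_*$ and $j_*$ are the extension maps in compactly supported cohomology. These commute with $f^*$. Thus
\[
f^!\,i_*=j_*\,f^!,\qquad i_*\,f_*=f_*\,j_* .
\]
So $i_*$ is a retract of the isomorphism $j_*$, and is itself an isomorphism.
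\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
By Propositions \ref{prop:degree} and \ref{prop:preimage} and Lemma \ref{lem:retract}, the map $V\setminus U\to X\setminus W$ is acyclic. The Liouville domain $W$ is a filling of $\partial(U\times\D)$. Applying the same result with $(U,\emptyset)$ and $(W,\emptyset)$ in place of $(V,U)$ and $(X,W)$ shows that $U\to W$ is acyclic.

An acyclic map is bijective on components. Let $A\to B$ be an acyclic map of connected manifolds, and let $\widetilde A$ be the pullback of the universal cover $\widetilde B$. Coefficients in $\Z[\pi_1B]$ give $H_*(\widetilde A)\cong H_*(\widetilde B)$. So $\widetilde A$ is connected and $H_1(\widetilde A)=0$. This says that $\pi_1A\to\pi_1B$ is onto with perfect kernel. If the kernel is trivial, then $\widetilde A\to\widetilde B$ is a homology isomorphism of simply connected spaces, and Whitehead's theorem applies.
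\end{proof}

\section{Smooth and symplectic type of the filling}\label{s5}

We now make the assumptions of Theorem \ref{thm:V} and use the subpair $(X_0,W_0)\subset(X_1,W_1)$ of \S\ref{ss:sub}. Put
\[
C=X_1\setminus\Int X_0,\qquad B=W_1\cap C,\qquad (Y_i,L_i)=(\partial X_i,\partial W_i)\quad(i=0,1).
\]
Then $(C,B)$ is a cobordism of pairs from $(Y_0,L_0)$ to $(Y_1,L_1)$. We call a cobordism of pairs an \emph{$h$-cobordism of pairs} if the four inclusions $L_i\to B$ and $Y_i\setminus L_i\to C\setminus B$ are homotopy equivalences.

\begin{proposition}\label{prop:hcob}
$(C,B)$ is an $h$-cobordism of pairs. Moreover, $B$ is a product cobordism or has dimension at least $6$.
\end{proposition}
\begin{proof}
Let $Q$ be a connected manifold with nonempty boundary. Then $\partial(Q\times\D)$ is obtained from $Q\times\Sph^1$ by filling in the circles over $\partial Q$. By van Kampen's theorem, both maps
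\[
Q\times\{1\}\to\partial(Q\times\D)\to Q\times\D
\]
are isomorphisms on $\pi_1$. We apply this to $Q=V\setminus U$ and to the components of $U$.

Put $E_i=X_i\setminus W_i$. By Theorem \ref{thm:acyclic} and our assumption, $E_0\to E_1$ is a homotopy equivalence. A page of $Y_1$ is homotopic, in the product region \eqref{eq:end}, to $V\times\{c\}$. So the previous paragraph shows that $Y_i\setminus L_i\to E_i$ is an isomorphism on $\pi_1$ for $i=0,1$.

Van Kampen's theorem for $E_1=E_0\cup(C\setminus B)$ now gives $\pi_1(C\setminus B)\cong\pi_1(E_1)=:\pi$. Thus both inclusions $Y_i\setminus L_i\to C\setminus B$ are isomorphisms on $\pi_1$. By excision,
\[
H_*(C\setminus B,Y_0\setminus L_0;\Z\pi)=H_*(E_1,E_0;\Z\pi)=0 .
\]
Hence $Y_0\setminus L_0\to C\setminus B$ is a homotopy equivalence.

The same argument, applied to each component of $W_1$, shows that $L_0\to B$ is a homotopy equivalence and that $L_1\to B$ is an isomorphism on $\pi_0$ and $\pi_1$. By Poincar\'e--Lefschetz duality with group ring coefficients, $L_1\to B$ is then a homotopy equivalence.

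For the last inclusion, remove an open tubular neighborhood of $B$ from $C$. We get a compact manifold $A$ with $\partial A=\partial_0A\cup S\cup\partial_1A$, where $\partial_iA\subset Y_i$ and $S$ is a circle bundle over $B$. This bundle deformation retracts onto $S\cap\partial_0A$. So $\partial_0A\cup S\to A$ is a homotopy equivalence. Duality gives $H_*(A,\partial_1A;\Z\pi)=0$, and hence $Y_1\setminus L_1\to C\setminus B$ is a homotopy equivalence.

If $\dim V\ge6$, then $\dim B\ge6$. If $\dim V=4$ and $U$ is a disk, then $W_1$ is a Liouville filling of the standard $\Sph^3$. So it is diffeomorphic to a ball \cite{Gr85,McD90}. The complement $B$ of the embedded ball $W_0$ is then a product by the disk theorem \cite{Pal}.
\end{proof}

We use the $s$-cobordism theorem, with the realization of torsion, in the following form \cite[\S\S10--11]{Mil}. Let $A$ be a compact connected $h$-cobordism of dimension at least $6$, with a product structure on its side boundary, which may be empty. If the Whitehead group of $\pi_1A$ vanishes, the product structure extends over $A$. In general, $A$ has an \emph{inverse}. This is an $h$-cobordism $A'$ with product side, starting at the top of $A$, such that the product structure of the side extends over $A\cup A'$.

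\begin{lemma}\label{lem:inverse}
Let $(C,B)$ be an $h$-cobordism of pairs, with $C$ connected and $\dim C\ge6$. Suppose that $B$ is a product or has dimension at least $6$.
\begin{enumerate}
\item If $B$ is a product and the Whitehead group of $\pi_1(C\setminus B)$ vanishes, then $(C,B)$ is a product.
\item There is an $h$-cobordism of pairs $(C',B')$, starting at $(Y_1,L_1)$ and satisfying the same hypotheses, such that $(C\cup C',B\cup B')$ is a product.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $B$ is a product. Then so is its normal disk bundle, and the exterior of $B$ is an $h$-cobordism with product side. This gives (1). For (2), take the inverse of the exterior and glue a product disk bundle to its side.

In general, let $B^*$ be an inverse of $B$, chosen componentwise. The normal disk bundle of $L_1\subset Y_1$ extends to a disk bundle $\nu$ over $B^*$, since $L_1\to B^*$ is a homotopy equivalence. Attach $\nu$ to $Y_1\times[0,1]$ along $\nu|_{L_1}\subset Y_1\times\{1\}$ and smooth the corners. This gives a cobordism $C^+$ containing $B^+=(L_1\times[0,1])\cup B^*$.

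Let $A_1$ be the exterior of $L_1$ in $Y_1$, and let $S^*$ be the circle bundle of $\nu$. Both $C^+\setminus B^+$ and its top end deformation retract onto $A_1\cup S^*$. In turn, $A_1\cup S^*$ deformation retracts onto $A_1$. So $(C^+,B^+)$ is an $h$-cobordism of pairs. Since $B\cup B^+$ is a product, the first case applies to $(C\cup C^+,B\cup B^+)$. Let $(C',B')$ be the union of $(C^+,B^+)$ with the cobordism it provides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
By Proposition \ref{prop:hcob}, we can apply Lemma \ref{lem:inverse}(2) to $(C,B)$, and then again to the resulting $(C',B')$. The second application embeds $(C',B')$ in $(Y_1,L_1)\times[0,1]$, by the identity on the bottom. We regard this product as a collar of $X_1$ in $(\wh X,\wh W)$. Then $C\cup C'$ is a subset of $\wh X$, and
\[
\big(C\cup C',\ \wh W\cap(C\cup C')\big)\cong(Y_0,L_0)\times[0,1]_s ,
\]
with $\partial X_0=\{s=0\}$.

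The set $\wh X_0$ is an open neighborhood of $X_0$, and $X_1$ is compact and disjoint from $\{s=1\}$. So for small $\eta>0$,
\[
X_0\cup\{s\le\eta\}\subset\wh X_0,\qquad X_1\subset X_0\cup\{s\le1-\eta\}.
\]
Let $b\ge0$ be a smooth function with compact support in $(0,1)$ that equals $1$ on $[\eta,1-\eta]$. The vector field $v=-b(s)\partial_s$ is tangent to $\wh W$ and has compact support in $\wh X\setminus X_0$. Its time-one map sends $X_1$ into $\wh X_0$. Since $(\wh X_0,\wh W_0)\cong(\wh V\times\C,\wh U\times\C)$, both claims follow from Proposition \ref{prop:engulf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(V,U)=(\D^n,\D^{n-1})$, so that \eqref{eq:pair} is the standard pair $(\Sph^{2n+1},\Sph^{2n-1})$. Here $\pi_1(V\setminus U)=\Z$ and $\pi_1(U)=1$. Neither group has a nontrivial perfect subgroup, so Theorem \ref{thm:acyclic} shows that the hypothesis of Theorem \ref{thm:V} holds. This proves (2).

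The cobordism $B$ is a product. For $n=2$ this is in Proposition \ref{prop:hcob}, and for $n\ge3$ it follows from the $h$-cobordism theorem. The Whitehead group of $\Z$ vanishes, so $(C,B)$ is a product by Lemma \ref{lem:inverse}(1). Hence $(X,W)$ is diffeomorphic to $(X_0,W_0)\cong(\D^{n+1},\D^n)$, which proves (1).
\end{proof}

\end{document}
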